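\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{dsfont,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\chf{{\mathds 1}}
\newcommand\aaa{\mathfrak a}
\newcommand\ccc{\mathfrak c}
\newcommand\C{\mathbb C}
\newcommand\ak{{\mathbb A}_K}
\newcommand\akf{{\mathbb A}_{K,f}}
\newcommand\OO{{\mathcal O}}
\newcommand\ohs{{\hat{\OO}^*}}
\newcommand\gal{\mathcal G}
\newcommand\kab{K^{ab}}
\newcommand\kcl{\overline{K^*_+}}
\newcommand\ocl{\overline{\OO^*_+}}
\newcommand\PP{\mathcal P_+}
\newcommand\End{\operatorname{End}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand{\matr}[2]{\begin{pmatrix}1&#1\\0&#2\end{pmatrix}}

\begin{document}

\title{Bost-Connes systems, Hecke algebras, and cosets of ideals}
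\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laca, Neshveyev and Trifkovi\'c proved that the Bost-Connes system of a
number field $K$ is induced from the Hecke C$^*$-algebra of the totally
positive affine group of $K$, and contains that algebra as a full corner.
We give a short self-contained proof based on Fourier series. It shows that
the whole Bost-Connes algebra is the closure of the algebra of intertwiners
for the action of the affine group on the cosets of all fractional ideals.
The Hecke algebra is the corner cut out by one orbit.
\end{abstract}

\maketitle

\section*{Introduction}

Bost and Connes \cite{BC} defined their system by a Hecke pair of affine
groups over the rationals. Its counterpart $A_K$ for a number field $K$
\cite{HP,LLNlat} is defined quite differently, by an action of the
fractional ideals on a space built from the adeles and the Artin map. The
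two approaches were reconciled by Laca, Neshveyev and Trifkovi\'c
\cite[Theorem~2.4]{LNT}. They showed that this action is induced from the
totally positive principal ideals, and that the Hecke C$^*$-algebra of the
totally positive affine group is the full corner of $A_K$ attached to the
narrow Hilbert class field. We give a simpler proof of this theorem. The
functoriality results in the last section of \cite{LNT} are a separate
matter and are not considered here.

Most of the work in the theorem lies in converting a Hecke algebra into a
crossed product, and two methods are in use. One starts from a presentation
by generators and relations \cite{LR,LFr,LLNground}. The other is followed
in \cite{LNT} and rests on \cite{Tz,LLNfcm}; see also \cite{KLQ}. There the
Hecke pair is completed to a locally compact one, the Hecke algebra is
identified with a corner of a group C$^*$-algebra, the latter is written as
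a crossed product by a locally compact group, and a compact subgroup is
divided out. A reduction of transformation groupoids then moves the result
into $A_K$.

We need neither a presentation nor any of these steps, and we never multiply
two double cosets. After the preliminaries of Section~\ref{sprelim}, we
expand a regular representation of $A_K$ in Fourier series. The basis is
indexed by the cosets $y+\aaa\subset K$ of fractional ideals, which the
affine group permutes. Proposition~\ref{pmain} shows that the intertwiners
of this permutation module form a dense subalgebra of $A_K$. A Hecke algebra
is the algebra of intertwiners of a single orbit, so Theorem~\ref{tiso}
follows by compression. The two algebras turn out to consist of the same
operators on the same Hilbert space, and there are no products, adjoints or
norms to compare. Section~\ref{sfull}, which is not needed for the theorem,
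reads off the corresponding result for the full affine group.

The description of Hecke algebras by intertwiners is classical, see
\cite{Bi,BC}, and Fourier duality also enters the earlier proofs. The spaces
$\ell^2(\OO/\aaa)$ are used in \cite{CDL} to represent Toeplitz algebras of
affine semigroups. The change of variables in Lemma~\ref{lspace} and the
computation \eqref{eker} are those of \cite[Lemma~2.3 and
Proposition~1.1]{LNT}, and we prove them again. What appears to be new is
Proposition~\ref{pmain}.

\section{Arithmetic preliminaries}\label{sprelim}

Fix a number field $K$. We write $\OO$ for its ring of integers,
$\ak=K_\infty\times\akf$ for its adeles, $\hat\OO$ for the closure of $\OO$
in $\akf$, and $K^o_\infty$ for the identity component of $K^*_\infty$. The
totally positive elements of $K^*$ and $\OO^*$ form the groups $K^*_+$ and
$\OO^*_+$, whose closures are always taken in $\akf^*$. Let
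$J_K=\akf^*/\ohs$ be the group of fractional ideals, $(a)$ the ideal of a
finite idele $a$, and $N(\aaa)$ the norm of an ideal $\aaa$. The subgroup
$\PP=\{(x)\mid x\in K^*_+\}$ has finite index in $J_K$.

We use two textbook results, see \cite[Chapters VII and XV]{CF}.

\begin{enumerate}
\item \emph{Reciprocity.} The Artin map $r_K\colon\ak^*\to\gal(\kab/K)$ is
continuous and onto, and its kernel is the closure of $K^o_\infty K^*$. It
maps $\ohs$ onto $\gal(\kab/H_+(K))$, where $H_+(K)$ is the narrow Hilbert
class field.

\item \emph{Duality.} There is a character $\chi$ of $\akf$ such that the
pairing $\chi(y\omega)$ identifies $\akf$ with its dual and the annihilator
of $\aaa\hat\OO$ is $\aaa^{-1}\hat\OO$ for all $\aaa\in J_K$. (Take a
product of local characters of conductor exponent zero.)
\end{enumerate}

Since $K$ is dense in $\akf$, the ideal $\aaa$ is dense in $\aaa\hat\OO$ and
$K/\aaa=\akf/\aaa\hat\OO$. Hence
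\begin{equation}\label{eann}
\chi(y\omega)=1\ \text{ for all }y\in\aaa
\quad\Longleftrightarrow\quad\omega\in\aaa^{-1}\hat\OO,
\end{equation}
and the functions $\omega\mapsto\chi(y\omega)$, $y\in K/\aaa$, list without
repetition the characters of the profinite group $\aaa^{-1}\hat\OO$.

Let $r$ be the restriction of $r_K$ to $\akf^*$. Elements of $K^*$ realize
every choice of signs at the real places, so $\ak^*=K^o_\infty K^*\akf^*$
and $r$ is onto. It is open because $\akf^*$ is $\sigma$-compact. The open
subgroup $K^o_\infty\times\akf^*$ of $\ak^*$ meets $K^o_\infty K^*$ in
$K^o_\infty\times K^*_+$, and the open subgroup $\ohs$ of $\akf^*$ meets
$K^*_+$ in $\OO^*_+$. These two observations give the two equalities in
\begin{equation}\label{eker}
\ker r=\kcl=K^*_+\,\ocl.
\end{equation}

The Bost-Connes space $X_K=\gal(\kab/K)\times_\ohs\akf$ consists of the
classes $[\gamma,\omega]=[\gamma r(v)^{-1},v\omega]$, $v\in\ohs$. The group
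$J_K$ acts on it by $(a)[\gamma,\omega]=[\gamma r(a)^{-1},a\omega]$. It has
the compact open subsets
$$
Y_K=\gal(\kab/K)\times_\ohs\hat\OO\ \supset\
Z_K=\gal(\kab/H_+(K))\times_\ohs\hat\OO.
$$
Being the quotient of a profinite space by a profinite group, $Y_K$ is
profinite.

The induced space $X_K^+=J_K\times_{K^*_+/\OO^*_+}(\akf/\ocl)$ is the orbit
space of $J_K\times\akf$ for the action
\begin{equation}\label{eact}
k\cdot(\aaa,\omega)=((k)^{-1}\aaa,k\omega),\qquad k\in K^*_+\,\ocl=\kcl.
\end{equation}
The group $J_K$ acts on $J_K\times\akf$ and on $X_K^+$ by multiplication in
the first coordinate. Put
$$
\Omega=\{(\aaa,\omega)\in J_K\times\akf\mid\omega\in\aaa^{-1}\hat\OO\},
\qquad\Omega_+=\{(\aaa,\omega)\in\Omega\mid\aaa\in\PP\}.
$$
The image of $\Omega$ in $X_K^+$ is denoted by $Y_K^+$. The image of
$\Omega_+$ is $\{\OO\}\times\hat\OO/\ocl$.

\begin{lemma}\label{lspace}
The map $\psi\colon J_K\times\akf\to X_K$,
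$\psi(\aaa,\omega)=\aaa[1,\omega]$, descends to a $J_K$-equivariant
homeomorphism $X_K^+\to X_K$. Moreover, $\psi^{-1}(Y_K)=\Omega$ and
$\psi^{-1}(Z_K)=\Omega_+$.
\end{lemma}

\begin{proof}
The map is equivariant by definition, and
$\psi((a),\omega)=[r(a^{-1}),a\omega]$. As
$(a,\omega)\mapsto(a^{-1},a\omega)$ is a continuous involution of
$\akf^*\times\akf$, and $r$ is continuous, open and onto, $\psi$ is
continuous, open and onto as well.

We have $\psi((a),\omega)=\psi((b),\omega')$ exactly when there is
$v\in\ohs$ such that $k=avb^{-1}$ lies in $\ker r$ and $\omega'=k\omega$. So
by \eqref{eker} the fibres of $\psi$ are the orbits of \eqref{eact}.
Finally, $\psi((a),\omega)\in Y_K$ means that $a\omega\in\hat\OO$. For
$Z_K$ we need in addition $r(a)\in r(\ohs)$, that is, $a\in K^*_+\ohs$.
\end{proof}

\section{From Bost-Connes systems to Hecke algebras}\label{shecke}

Let $u_g$, $g\in J_K$, be the canonical unitaries of $C_0(X_K)\rtimes J_K$,
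so that $u_gfu_g^*=f(g^{-1}\cdot)$. The Bost-Connes system is
$$
A_K=\chf_{Y_K}(C_0(X_K)\rtimes J_K)\chf_{Y_K},\qquad
\sigma^K_t(fu_g)=N(g)^{it}fu_g.
$$
The same formulas for $X_K^+$ and $Y_K^+$ define the induced system
$(A_K^+,\sigma^{K,+})$. Put $p_K=\chf_{Z_K}$. The elements $fu_g$, with $f$
locally constant and zero outside $Y_K\cap gY_K$, span a dense
$*$-subalgebra $\mathcal A_K$ of $A_K$.

On the Hecke side, the groups are
$$
\Gamma=P^+_\OO=\matr{\OO}{\OO^*_+}\subset G=P^+_K=\matr{K}{K^*_+}.
$$
The Hecke algebra $\mathcal H(G,\Gamma)$ consists of the
$\Gamma$-biinvariant functions $h$ on $G$ supported on finitely many double
cosets. Such a function acts on $\ell^2(\Gamma\backslash G)$ by the matrix
with entry $h(s_1s_2^{-1})$ at $(\Gamma s_1,\Gamma s_2)$, and
$C^*_r(G,\Gamma)$ is the norm closure of these operators. Its canonical
dynamics multiplies $\chf_{\Gamma s\Gamma}$ by $\Delta(s)^{-it}$, where
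$$
\Delta(s)=\frac{[\Gamma:\Gamma\cap s\Gamma s^{-1}]}
{[s\Gamma s^{-1}:\Gamma\cap s\Gamma s^{-1}]}.
$$
These definitions presuppose that $(G,\Gamma)$ is a Hecke pair, meaning that
all the indices above are finite. In that case $\Delta$ is a homomorphism,
by multiplicativity of the index.

The group $G$ acts on $K$ from the right by
$z\left(\begin{smallmatrix}1&y\\0&x\end{smallmatrix}\right)=y+zx$. It
therefore acts on the set of cosets
$$
S=\{z+\ccc\mid z\in K,\ \ccc\in J_K\}=\bigsqcup_{\ccc\in J_K}K/\ccc.
$$
The point $\OO\in S$ has stabilizer $\Gamma$, so we identify
$\Gamma\backslash G$ with its orbit $S_+=\{z+\ccc\mid\ccc\in\PP\}$. Let
$\C[S]\subset\ell^2(S)$ be the linear span of the standard basis vectors
$e_{z+\ccc}$, and let $\End_G\C[S]$ be the algebra of all linear operators
on $\C[S]$ commuting with $G$. We use the same notation for $S_+$. Define
unitaries $W_t$ by $W_te_{z+\ccc}=N(\ccc)^{it}e_{z+\ccc}$.

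\begin{lemma}\label{lhecke}
The pair $(G,\Gamma)$ is a Hecke pair, $\mathcal H(G,\Gamma)=\End_G\C[S_+]$,
and the canonical dynamics is $\Ad W_t$.
\end{lemma}

\begin{proof}
The $\Gamma$-orbit of $z+\ccc$ lies in the finite set
$(\OO+z\OO+\ccc)/\ccc$. So every double coset is a finite union of cosets
$\Gamma s$, which is the Hecke condition. An element of $\End_G\C[S_+]$ is a
$G$-invariant matrix with finitely supported columns. Invariance says that
the entries are $h(s_1s_2^{-1})$ for a biinvariant function $h$, and the
condition on columns then says that $h\in\mathcal H(G,\Gamma)$.

Let $s=\left(\begin{smallmatrix}1&y\\0&x\end{smallmatrix}\right)$. The
operator $\chf_{\Gamma s\Gamma}$ maps $\C[K/\ccc]$ into $\C[K/x\ccc]$, so
$\Ad W_t$ multiplies it by $N(x\OO)^{it}$. It remains to check that
$\Delta(s)=N(x\OO)^{-1}$, and we may do so on generators of $G$. If $x=1$,
a power of $s$ lies in $\Gamma$, so $\Delta(s)=1$. If $y=0$ and $x\in\OO$,
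then $s\Gamma s^{-1}=
\left(\begin{smallmatrix}1&x^{-1}\OO\\0&\OO^*_+\end{smallmatrix}\right)$
contains $\Gamma$ with index $N(x\OO)$.
\end{proof}

Replacing the orbit $S_+$ by all of $S$ gives the Bost-Connes system.

\begin{proposition}\label{pmain}
There is a faithful representation $\pi$ of $A_K$ on $\ell^2(S)$ such that,
as algebras of operators on $\C[S]$,
$$
\pi(\mathcal A_K)=\End_G\C[S].
$$
It takes $p_K$ to the projection onto $\ell^2(S_+)$, and $\sigma^K_t$ to
$\Ad W_t$.
\end{proposition}

\begin{proof}
Give each sheet $\{\aaa\}\times\akf$ of $J_K\times\akf$ the Haar measure for
which $\aaa^{-1}\hat\OO$ has mass one. This is $N(\aaa)^{-1}$ times the
measure on the sheet of $\OO$. Hence the formulas
\begin{equation}\label{erep}
\pi(f)\xi=(f\circ\psi)\,\xi,\qquad
(\pi(u_g)\xi)(\aaa,\omega)=N(g)^{1/2}\xi(g^{-1}\aaa,\omega)
\end{equation}
define a representation of $C_0(X_K)\rtimes J_K$ on $L^2(J_K\times\akf)$. It
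is faithful on $C_0(X_K)$, since $\psi$ is onto and the measure has full
support. With respect to the sheets, the block diagonal part of $\pi(b)$ is
$\pi(E(b))$, where $E$ is the canonical conditional expectation onto
$C_0(X_K)$. So $\pi(b)=0$ implies $E(b^*b)=0$. As $J_K$ is abelian, $E$ is
faithful, and hence so is $\pi$. By Lemma~\ref{lspace} we obtain a faithful
representation of the corner $A_K$ on $L^2(\Omega)$.

The characters of a profinite abelian group form an orthonormal basis of its
$L^2$-space and a linear basis of its locally constant functions. We can
therefore identify $\ell^2(S)$ with $L^2(\Omega)$ by letting
$$
e_{z+\ccc}(\aaa,\omega)=
\begin{cases}\chi(z\omega),&\text{if }\aaa=\ccc\text{ and }
\omega\in\ccc^{-1}\hat\OO,\\ 0,&\text{otherwise.}\end{cases}
$$
Then $\C[S]$ becomes the space of locally constant functions with compact
support in $\Omega$. Also $\ell^2(S_+)=L^2(\Omega_+)$, and $W_t$ is
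multiplication by $N(\aaa)^{it}$. This proves the assertions about $p_K$ and
$\sigma^K$. The action $e_{z+\ccc}\mapsto e_{y+zx+x\ccc}$ of $G$ becomes
\begin{equation}\label{eaff}
(V_{y,x}\xi)(\aaa,\omega)=\chi(y\omega)\,\xi(x^{-1}\aaa,x\omega).
\end{equation}
Since $\psi(x^{-1}\aaa,x\omega)=\psi(\aaa,\omega)$ for $x\in K^*_+$, the
operations \eqref{erep} and \eqref{eaff} commute. Thus
$\pi(\mathcal A_K)\subset\End_G\C[S]$.

Conversely, let $T\in\End_G\C[S]$. For $g\in J_K$ define a locally constant
function $F_g$ on $J_K\times\akf$, zero outside $\Omega$, by
$$
F_g(g\ccc,\omega)=(Te_\ccc)(g\ccc,\omega),\qquad
\ccc\in J_K,\ \omega\in\akf.
$$
These functions have three further properties.
\begin{enumerate}
\item[(a)] $F_g$ is zero outside $g\Omega$. Indeed, for $y\in\ccc$ the
operator $V_{y,1}$ fixes $e_\ccc$, hence fixes $Te_\ccc$. By \eqref{eann},
$Te_\ccc$ then vanishes wherever $\omega\notin\ccc^{-1}\hat\OO$.

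\item[(b)] $F_g$ is invariant under \eqref{eact}. Indeed, for $x\in K^*_+$
we evaluate $Te_\ccc=V_{0,x}Te_{x^{-1}\ccc}$ at $(g\ccc,\omega)$ and get
$F_g(g\ccc,\omega)=F_g(x^{-1}g\ccc,x\omega)$. Invariance under $\kcl$
follows by continuity.

\item[(c)] Only finitely many $F_g$ are nonzero. Indeed, by (b) it suffices
to let $\ccc$ run through a finite set of representatives of $J_K/\PP$, and
each $Te_\ccc$ is supported on finitely many sheets.
\end{enumerate}
By (a), (b) and Lemma~\ref{lspace} we have $F_g=f_g\circ\psi$, with $f_g$
locally constant and zero outside $Y_K\cap gY_K$. By (c), the sum
$b=\sum_gN(g)^{-1/2}f_gu_g$ belongs to $\mathcal A_K$. For all $g$, $\ccc$
and $\omega$, using (a) once more,
$$
(\pi(b)e_\ccc)(g\ccc,\omega)=F_g(g\ccc,\omega)\,e_\ccc(\ccc,\omega)
=F_g(g\ccc,\omega)=(Te_\ccc)(g\ccc,\omega).
$$
The vectors $e_\ccc$ generate the $G$-module $\C[S]$, so $T=\pi(b)$.
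\end{proof}

The theorem of Laca, Neshveyev and Trifkovi\'c now follows.

\begin{theorem}\label{tiso}
The homeomorphism $X_K\cong X_K^+$ given by
$(a,\omega)\mapsto(a^{-1},a\omega)$ defines a canonical isomorphism
$(A_K,\sigma^K)\cong(A_K^+,\sigma^{K,+})$, which takes $p_K$ to the
characteristic function of $\{\OO\}\times\hat\OO/\ocl$. The projection $p_K$
is full in $A_K$, and there is an isomorphism
$$
C^*_r(P^+_K,P^+_\OO)\cong p_KA_Kp_K
$$
carrying the canonical dynamics to the restriction of $\sigma^K$.
\end{theorem}

\begin{proof}
The first statement is immediate from Lemma~\ref{lspace}. Since $S_+$ and
its complement are $G$-invariant, Proposition~\ref{pmain} and
Lemma~\ref{lhecke} give
$$
\pi(p_K\mathcal A_Kp_K)=\End_G\C[S_+]=\mathcal H(G,\Gamma)
$$
as operators on $\ell^2(S_+)=\ell^2(\Gamma\backslash G)$. Taking norm
closures we get $\pi(p_KA_Kp_K)=C^*_r(G,\Gamma)$, and both dynamics are
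$\Ad W_t$.

For every $\omega\in\akf$ there is an integer $n\ge1$ with
$n\omega\in\hat\OO$, and then $(n\OO,\omega)\in\Omega_+$. Hence the open
sets $gZ_K$ cover $X_K$, and finitely many of them cover $Y_K$. The ideal of
$A_K$ generated by $p_K$ contains
$(\chf_{Y_K}u_gp_K)(\chf_{Y_K}u_gp_K)^*=\chf_{Y_K\cap gZ_K}$ for every $g$.
A finite sum of these is invertible in $A_K$, so $p_K$ is full.
\end{proof}

\begin{remark}
(i) The crossed product description of the Hecke algebra
\cite[Proposition~2.2]{LNT}, from which the induction starts, is now a
consequence. By Lemma~\ref{lspace}, $\psi(\PP\times\akf)$ is a clopen
$\PP$-invariant copy of $\akf/\ocl$, in which $Z_K$ is $\hat\OO/\ocl$, and
$Z_K\cap gZ_K=\emptyset$ for $g\notin\PP$. Only the terms $fu_g$ with
$g\in\PP\cong K^*_+/\OO^*_+$ survive compression by $p_K$, so
$$
C^*_r(P^+_K,P^+_\OO)\cong\chf_{\hat\OO/\ocl}
\big(C_0(\akf/\ocl)\rtimes(K^*_+/\OO^*_+)\big)\chf_{\hat\OO/\ocl}.
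$$

(ii) The $G$-orbits in $S$ correspond to the narrow ideal classes. In
particular, $p_K=1$ exactly when the narrow class group is trivial.

(iii) As in \cite{LNT}, the isomorphism with the Hecke algebra depends on a
choice of self-duality of $\akf$. No other choice enters.
\end{remark}

\section{Comparison with the full affine group}\label{sfull}

Dropping positivity gives the groups $P_\OO\subset P_K$ of \cite{LFr}, with
$\OO^*$ and $K^*$ in place of $\OO^*_+$ and $K^*_+$. The larger group still
acts on $S$, and this locates its Hecke algebra inside $A_K$, as in
\cite[Proposition~3.3]{LNT}.

The group $\gal(\kab/K)$ acts on $X_K$ through the first coordinate, and
hence on $A_K$. Let $\Sigma=r(K^*)$, a quotient of the finite group
$K^*/K^*_+$. It equals $r_K(K^*_\infty)$, because $r_K$ is trivial on
$K^o_\infty K^*$ and $K^*$ realizes all signs. The Hilbert class field
$H(K)$ is the fixed field of $r_K(K^*_\infty\ohs)=r(K^*\ohs)$. Let $q$ be
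the characteristic function of $\gal(\kab/H(K))\times_\ohs\hat\OO$.

\begin{proposition}
We have $C^*_r(P_K,P_\OO)\cong qA_K^\Sigma q$.
\end{proposition}

\begin{proof}
Formula \eqref{eaff} describes the action of all of $P_K$ on $\C[S]$. For
$x\in K^*$ we have $\psi(x^{-1}\aaa,x\omega)=r(x)\psi(\aaa,\omega)$, so
$$
V_{0,x}\pi(fu_g)V_{0,x}^{-1}=\pi\big(f(r(x)\,\cdot)u_g\big).
$$
Proposition~\ref{pmain} therefore gives
$\pi(\mathcal A_K^\Sigma)=\End_{P_K}\C[S]$. Averaging over $\Sigma$ shows
that $\mathcal A_K^\Sigma$ is dense in $A_K^\Sigma$. By \eqref{eker}, the
range of $\pi(q)$ is spanned by the cosets of principal ideals, which form
the orbit $P_\OO\backslash P_K$ of $\OO$. The first paragraph of the proof
of Lemma~\ref{lhecke} applies to this orbit without change. It remains to
compress by $\pi(q)$ and take closures.
\end{proof}

\end{document}
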